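\documentclass[11pt,reqno]{amsart}
\usepackage{mathrsfs,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert_{\infty}}
\providecommand{\tv}[1]{\left\lVert#1\right\rVert_{TV}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Poisson Statistics by Thinning]{Poisson Statistics in the Hierarchical Dyson Model by Thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ count the eigenvalues of a randomly perturbed hierarchical Laplacian
which fall in a short interval. Bendikov, Braverman, and Pike used the
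Chen--Stein method to bound the total variation distance from the law of $W$
to a Poisson law. We give a short elementary proof of their theorem, with the
same hypotheses and the same constant. The count $W$ is exactly a binomial
thinning of another count, and this reduces the problem to one variance
estimate. For unbounded branching and decay parameter $\gamma>3$ the original
statement needs a correction: we show by example that its exponent $\gamma/3$
is then false, and we prove the bound with the best possible exponent, which
is $1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Hierarchical models go back to F.J. Dyson's work on long range ferromagnets
\cite{Dyson}. Random perturbations of the associated Laplacians were studied by
A. Bendikov, A. Grigor'yan, S. Molchanov, and G. Samorodnitsky \cite{BGMS}, who
proved that the local statistics of the eigenvalues are Poissonian in the
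limit. Explicit rates in total variation were then found by A. Bendikov,
A. Braverman, and J. Pike \cite[Theorem 4.1]{BBP}.

The proof in \cite{BBP} has three parts. It invokes a Chen--Stein theorem of
R. Arratia, L. Goldstein, and L. Gordon \cite{AGG}. It estimates the three error
terms of that theorem, the hardest of which compares one indicator with all the
distant ones jointly. Finally, it selects dependency neighborhoods, by a
recursive procedure when the branching is unbounded.

In this paper we replace these steps by a thinning identity and a variance
estimate. We write the eigenvalue count as a binomial variable with a random
number $R$ of trials and a small, deterministic success probability. Its
distance from the Poisson law is then controlled by $\Var R$, so only pairs of
eigenvalues need to be examined. One choice of scale handles bounded and
unbounded branching together. The proof uses neither Stein's method nor any
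quoted approximation theorem.

Several ingredients are borrowed. Splitting two eigenvalues into independent
parts and a common tail, and controlling the tail by shifting an interval, are
ideas used in \cite{BBP}. Thinning goes back to R\'enyi (see \cite{HJK}), and
comparing a random sum of Bernoulli variables with a mixed Poisson law is
standard; see \cite{Yannaros} and \cite[Section 2.6]{Novak}. The two
inequalities in the Appendix are also known, and their sources are given there.
Our contribution is the reduction of the hierarchical problem to these simple
facts.

One case of the theorem cannot be proved as stated. Part (b) of
\cite[Theorem 4.1]{BBP} fails for $\gamma>3$, and we replace its exponent by
the optimal one. Every other case is proved as stated. Our references to
\cite{BBP} are to the arXiv version.

\subsection*{Notation}

We write $\N_0=\{0,1,\dots\}$, $x\wedge y=\min\{x,y\}$, and
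$x^+=\max\{x,0\}$. The symbol $\mathscr{L}(X)$ stands for the law of $X$, and
$\Bin(n,q)$ and $\Poi(x)$ for the binomial and Poisson laws. If $\Lambda\geq0$
is random, $\E\Poi(\Lambda)$ is the corresponding mixture. For probability
measures $\nu,\nu'$ on $\N_0$,
\[
\tv{\nu-\nu'}=\sup_{S\subseteq\N_0}|\nu(S)-\nu'(S)|
=\sum_{i\geq0}\big(\nu\{i\}-\nu'\{i\}\big)^+.
\]

\subsection*{Outline}

Section~\ref{sec:model} describes the model. Section~\ref{sec:poisson} states
the theorem and gives the example that forces the correction. The proof is in
Section~\ref{sec:rates}, and the Appendix proves the two classical inequalities
that it uses.

\section{Random perturbations}
\label{sec:model}

A hierarchical Laplacian on an ultrametric measure space has the form
\[
Lf(x)=\sum_{B\ni x}w(B)\big(f(x)-f_B\big),
\]
where $B$ runs over balls, $w(B)>0$, and $f_B$ is the mean of $f$ on $B$. The
eigenvalue attached to $B$ is $\sum_{B'\supseteq B}w(B')$. One perturbs $L$ by
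multiplying each $w(B)$ by a random factor $1+\eps(B)$. When $L$ is
homogeneous, the perturbed eigenvalues attached to the balls of one diameter
are a constant multiple of $1+U_g$, with $U_g$ defined below
\cite[Sections 3 and 4]{BBP}. The theorem of \cite{BBP} is stated for the field
$\{U_g\}$, so the operator plays no further role.

Fix integers $n_k\geq2$ for $k\geq1$, and put $n_0=1$. Let
$G=\bigoplus_{k\geq1}\Z/n_k\Z$, and let $G_k$ be the sum of the first $k$
factors, a subgroup of order $\pi_k=n_0n_1\cdots n_k$. The cosets of $G_k$ are
the \emph{balls of level $k$}; those of level $0$ are the singletons. The balls
carry independent random variables $\eps(B)$ such that
\begin{itemize}
\item $|\eps(B)|<1$;
\item the law of $\eps(B)$ depends only on the level of $B$;
\item at level $0$ this law has a bounded density $\eta_\eps$.
\end{itemize}
Let $\alpha_0>0$ and $\alpha_1,\alpha_2,\ldots\geq0$ be weights for which there
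are $K,\gamma>0$ with
\begin{equation}
\label{eq:tail}
\sum_{k\geq j}\alpha_k\leq K\pi_j^{-(1+\gamma)},\qquad j\geq0,
\end{equation}
and set
\[
U_g=\sum_{k\geq0}\alpha_k\,\eps(g+G_k),\qquad g\in G.
\]

Write $A=\norm{\eta_\eps}/\alpha_0$. If $Y$ is the sum of
$\alpha_0\eps(\{g\})$ and a variable independent of it, then $Y$ has a density
bounded by $A$. Thus
\begin{equation}
\label{eq:density}
\P\{Y\in J\}\leq A|J|\quad\text{for every interval }J.
\end{equation}
In particular, the $U_g$ have a common bounded density $\eta$.

\section{The Poisson Convergence}
\label{sec:poisson}

Fix $c>0$ and a Lebesgue point $t_0$ of $\eta$ with $\eta(t_0)>0$. Put
\[
I_\ell=\Big[t_0-\frac{c}{2\pi_\ell},\,t_0+\frac{c}{2\pi_\ell}\Big],\qquad
W_\ell=\sum_{g\in G_\ell}1\{U_g\in I_\ell\},\qquad
\lambda(\ell)=\E[W_\ell].
\]
By the choice of $t_0$, the means $\lambda(\ell)$ are positive and tend to
$c\eta(t_0)$. We want to bound
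\[
D_\ell=\tv{\mathscr{L}(W_\ell)-\Poi(\lambda(\ell))}.
\]

Following \cite{BBP}, let $m=\inf_{j\geq1}n_j$ and $M=\sup_{j\geq1}n_j$. When
$M=\infty$, select indices by
\begin{equation}
\label{eq:indices}
j_0=0,\qquad
j_{r+1}=\min\big\{j>j_r: n_j>\max\{n_{j_r},n_{j_r}^{\gamma/3}\}\big\},
\end{equation}
and let $M_\ell=\max\{n_{j_r}:j_r\leq\ell\}$.

\begin{theorem}
\label{thm:main}
Let
\[
C=\frac{1-e^{-\lambda(\ell)}}{\lambda(\ell)}\big(\lambda(\ell)^2+c^2A^2\big)
+16KA\big(1\wedge\lambda(\ell)^{-1/2}\big).
\]
Then for all $\ell\geq0$ and $j\geq1$,
\begin{equation}
\label{eq:main}
D_\ell\leq C\max\big\{\pi_{j-1}\pi_\ell^{-1},\ \pi_j^{-\gamma/2}\big\}.
\end{equation}
This has the following consequences.
\begin{enumerate}[(a)]
\item We always have $D_\ell\leq C\pi_\ell^{-\gamma/(2+\gamma)}$. In
particular, if $M<\infty$, then
\[
D_\ell\leq Cm^{-\ell\frac{\gamma}{\log_m(M)+1+\gamma}}.
\]
\item If $M=\infty$ and $\ell\geq1$, then
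$D_\ell\leq CM_{\ell-1}^{-\min\{1,\gamma/2\}}$. In particular,
\[
D_\ell\leq CM_{\ell-1}^{-\gamma/3}\ \text{ if }\gamma\leq3,
\qquad
D_\ell\leq CM_{\ell-1}^{-1}\ \text{ if }\gamma>3.
\]
\end{enumerate}
\end{theorem}

The constant $C$ is that of \cite{BBP}; our proof would allow $1$ in place of
$16$. For the $p$-adic fractional derivative $\mathfrak{D}^\alpha$ with
$\alpha>1$ one has $n_k=p$ and $\gamma=\alpha-1$, so (a) gives the bound
$Cp^{-\ell(\alpha-1)/(\alpha+1)}$ obtained there.

\subsection*{The exponent in part (b)}

In \cite{BBP} the bound $CM_{\ell-1}^{-\gamma/3}$ is asserted for all
$\gamma>0$. However, the last display in the proof of \cite[Lemma 5.3]{BBP}
uses $n_{j_r}^{-1}\leq n_{j_r}^{-\gamma/3}$ at the first step of the recursion,
and this requires $\gamma\leq3$. The following example, which is not needed for
the proof of Theorem~\ref{thm:main}, shows that no exponent above $1$ is
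possible.

Fix $\gamma>3$. Take $n_1=2$ and, for $i\geq1$, take $n_{2i}=2$ and
$n_{2i+1}=(\pi_{2i})^{i}$. Let all the $\eps(B)$ be uniform on
$[-\frac12,\frac12]$, and let
\[
\alpha_k=\pi_k^{-(1+\gamma)}-\pi_{k+1}^{-(1+\gamma)},\qquad
t_0=0,\qquad c=\alpha_0.
\]
Then \eqref{eq:tail} holds with $K=1$, the weights sum to $1$, and
$\alpha_0>\frac34$. The variable $\alpha_0\eps(\{g\})$ has density $1/\alpha_0$
on $[-\frac38,\frac38]$, and the rest of $U_g$ is less than $\frac18$ in
absolute value. So, given the variables of positive level, the $U_g$ are
independent and have density $1/\alpha_0$ on $[-\frac14,\frac14]$. This
interval contains $I_\ell$ for $\ell\geq1$. Hence $W_\ell$ has law
$\Bin(\pi_\ell,1/\pi_\ell)$, the mean $\lambda(\ell)$ is $1$, and $C$ does not
depend on $\ell$. Comparing the masses at $0$ gives
\[
D_\ell\geq e^{-1}-\big(1-\pi_\ell^{-1}\big)^{\pi_\ell}
\geq e^{-1}\big(1-e^{-1/(2\pi_\ell)}\big)
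\geq\frac{1}{e(2\pi_\ell+1)}\geq\frac1{9\pi_\ell}.
\]
If $i>\gamma/3$, then $n_{2i+1}>n_j^{\gamma/3}\geq n_j$ for all $j\leq2i$, so
\eqref{eq:indices} selects the index $2i+1$. For $\ell=2i+2$ we therefore have
$M_{\ell-1}=n_{2i+1}$ and $\pi_\ell=2M_{\ell-1}^{1+1/i}$, whence
\[
D_\ell\geq\tfrac1{18}M_{\ell-1}^{-1-1/i}.
\]
Along these $\ell$, the product $D_\ell M_{\ell-1}^{\beta}$ tends to infinity
for every $\beta>1$, including $\beta=\gamma/3$.

The original bound does survive for $\gamma>3$ under an extra condition. If
$M_{\ell-1}=n_j$ with $1\leq j<\ell$, and $n_j\cdots n_\ell\geq n_j^{\gamma/3}$,
then \eqref{eq:main} gives $D_\ell\leq CM_{\ell-1}^{-\gamma/3}$.

\section{Convergence Rates}
\label{sec:rates}

We start with a Poisson approximation for binomial variables with a random
number of trials.

\begin{theorem}
\label{thm:thin}
Let $R$ be a bounded random variable with values in $\N_0$, let $0<q\leq1$, and
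suppose that $\mu=q\E[R]>0$. If $W$ has law $\Bin(R,q)$ given $R$, then
\[
\tv{\mathscr{L}(W)-\Poi(\mu)}\leq q(1\wedge\mu)+\frac{1-e^{-\mu}}{\mu}\Var(qR).
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:bin}, applied conditionally on $R$, bounds the distance
from $\mathscr{L}(W)$ to $\E\Poi(qR)$ by $q\E[1\wedge qR]\leq q(1\wedge\mu)$.
Proposition~\ref{prop:mix} bounds the distance from $\E\Poi(qR)$ to $\Poi(\mu)$
by the second term.
\end{proof}

We now show that $W_\ell$ has this form. Fix $\ell$ and abbreviate
\[
N=\pi_\ell,\quad \mu=\lambda(\ell),\quad b=cA,\quad q=1\wedge\frac bN,\quad
X_g=1\{U_g\in I_\ell\}.
\]
Let $\mathcal{G}$ be the $\sigma$-field generated by the $\eps(B)$ of positive
level. Given $\mathcal{G}$, the indicator $X_g$ depends only on $\eps(\{g\})$.
So the $X_g$ are conditionally independent, and \eqref{eq:density} gives
\[
q_g:=\P\{X_g=1\mid\mathcal{G}\}\leq q.
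\]
In particular, $\mu\leq b$.

A coin with success probability $q_g$ is the product of two coins with success
probabilities $q_g/q$ and $q$. Accordingly, on an enlarged probability space,
let $Z_g$, $g\in G_\ell$, be conditionally independent Bernoulli$(q_g/q)$
variables given $\mathcal{G}$. Let $\xi_g$ be i.i.d.\ Bernoulli$(q)$ variables
independent of everything else. Then
\begin{equation}
\label{eq:thinning}
(X_g)_{g\in G_\ell}\overset{d}{=}(\xi_gZ_g)_{g\in G_\ell},
\end{equation}
since the two sides have the same conditional law given $\mathcal{G}$. Set
$R=\sum_{g\in G_\ell}Z_g$. Given $R$, the sum $\sum_g\xi_gZ_g$ has law
$\Bin(R,q)$. Hence Theorem~\ref{thm:thin} applies to the law of $W_\ell$, and
only a variance is left to estimate.

\begin{lemma}
\label{lem:var}
For every $k\geq1$,
\[
\Var(qR)\leq\mu(b-\mu)\frac{\pi_{k-1}}{N}+\big(AKN\pi_k^{-(1+\gamma)}\big)^2.
\]
\end{lemma}

We deduce the main theorem first and prove the lemma afterwards.

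\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ be the maximum in \eqref{eq:main}. Since $\rho N\geq\pi_{j-1}$, there
is a $k\geq j$ with $\pi_{k-1}\leq\rho N<\pi_k$. Then
$N\pi_k^{-(1+\gamma)}\leq\rho^{-1}\pi_j^{-\gamma}\leq\rho$, so the lemma gives
\[
\Var(qR)\leq\mu(b-\mu)\rho+(AK\rho)^2.
\]
Put $\theta=(1-e^{-\mu})/\mu$ and $x=\sqrt\theta AK\rho$. We have
$q\leq b/N\leq b\rho$. Also, $1-e^{-\mu}\geq(1-e^{-1})(1\wedge\mu)$ by concavity
and monotonicity, so $1\wedge\mu\leq1.6\,\theta\mu$. Theorem~\ref{thm:thin} now
yields
\[
D_\ell\leq\theta\,(2.6\,\mu b-\mu^2)\rho+x^2\leq\theta\,(\mu^2+b^2)\rho+x^2,
\]
because $2.6\,\mu b\leq2\sqrt2\,\mu b\leq2\mu^2+b^2$. We may replace $x^2$ by
$x$: this is clear if $x\leq1$, and otherwise $D_\ell\leq1<x$. As
$\sqrt\theta\leq1\wedge\mu^{-1/2}$, we obtain \eqref{eq:main}.

For (a), choose $j$ with $\pi_{j-1}\leq N^{2/(2+\gamma)}<\pi_j$. Both terms of
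the maximum are then at most $N^{-\gamma/(2+\gamma)}$. The second claim follows
from $N\geq m^\ell$ and $\log_m(M)\geq1$.

For (b), choose $1\leq j\leq\ell$ with $n_j\geq M_{\ell-1}$. The two terms of
the maximum are then at most $n_j^{-1}$ and $n_j^{-\gamma/2}$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:var}}

Write $\Var(qR)=\sum_{g,h\in G_\ell}\sigma_{gh}$ with
$\sigma_{gh}=\Cov(qZ_g,qZ_h)$. By \eqref{eq:thinning},
$\E[qZ_g]=\E[X_g]=\mu/N$. Since $0\leq qZ_h\leq b/N$, it follows that
\begin{equation}
\label{eq:near}
\sigma_{gh}\leq\frac{\mu(b-\mu)}{N^2}\quad\text{for all }g,h.
\end{equation}
At most $N\pi_{k-1}$ ordered pairs satisfy $g-h\in G_{k-1}$, and they account
for the first term in the lemma.

Every other pair has $g-h\in G_s\setminus G_{s-1}$ for some $s\geq k$. In
particular $g\neq h$, so \eqref{eq:thinning} gives
$\sigma_{gh}=\Cov(X_g,X_h)$. The points $g$ and $h$ lie in different balls below
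level $s$ and in the same balls from level $s$ on. Therefore
\[
U_g=Y+T,\qquad U_h=Y'+T,\qquad T=\sum_{i\geq s}\alpha_i\,\eps(g+G_i),
\]
where $Y,Y',T$ are independent, and $Y$ and $Y'$ have the same law, which
satisfies \eqref{eq:density}. Let $\psi(t)=\P\{Y\in I_\ell-t\}$. Conditioning on
$T$ gives $\E[X_gX_h]=\E[\psi(T)^2]$ and $\E[X_g]=\E[X_h]=\E[\psi(T)]$.

Shifting $I_\ell$ by $-t$ adds one interval and removes another, each of length
at most $|t|$. Thus $\psi(t)-\psi(0)$ is a difference of two numbers in
$[0,A|t|]$, and $|\psi(t)-\psi(0)|\leq A|t|$. By \eqref{eq:tail},
\begin{equation}
\label{eq:far}
\sigma_{gh}=\Var\psi(T)\leq\E\big[(\psi(T)-\psi(0))^2\big]
\leq\big(AK\pi_s^{-(1+\gamma)}\big)^2.
\end{equation}
There are at most $N^2$ such pairs and $\pi_s\geq\pi_k$, which gives the second
term. \qed

\medskip

The same estimates give a faster rate, with a different constant. Since
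$\mu(b-\mu)\leq b^2/4$, the geometric mean of \eqref{eq:near} and \eqref{eq:far}
shows that $\sigma_{gh}\leq\frac{bAK}{2N}\pi_s^{-(1+\gamma)}$ when
$g-h\in G_s\setminus G_{s-1}$. There are at most $N\pi_s$ such pairs. Summing
over $s\geq k$ and using $\pi_{s+1}\geq2\pi_s$, we get
\[
\Var(qR)\leq\frac{b^2\pi_{k-1}}{4N}+\frac{bAK}{2(1-2^{-\gamma})}\,\pi_k^{-\gamma}.
\]
With $\pi_{k-1}\leq N^{1/(1+\gamma)}<\pi_k$, Theorem~\ref{thm:thin} gives
\[
D_\ell\leq\Big(b+\frac{b^2}{4}+\frac{bAK}{2(1-2^{-\gamma})}\Big)
\pi_\ell^{-\gamma/(1+\gamma)}.
\]
For $\mathfrak{D}^\alpha$ this improves the exponent from
$(\alpha-1)/(\alpha+1)$ to $(\alpha-1)/\alpha$.

\section{Appendix}
\label{sec:appendix}

Both inequalities below are known. The first follows from a bound of A. Barbour
and P. Hall \cite{BH}. We obtain it by comparing mass functions, as in
\cite[Section 3.1]{DSW}, where the earlier history is described. The second is
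part of \cite[Theorem 1.C]{BHJ}, where it is proved by Stein's method; see
\cite{Roos} for refinements. We give direct proofs so that the paper is
self-contained. Write $P_x(i)=e^{-x}x^i/i!$, with $0^0=1$.

\begin{proposition}
\label{prop:bin}
For $n\in\N_0$ and $0<q\leq1$,
\[
\tv{\Bin(n,q)-\Poi(nq)}\leq q(1\wedge nq).
\]
\end{proposition}

\begin{proof}
We may assume $n\geq1$. Let $H(x)=x\max_iP_x(i)$. For $r\in\N_0$ and
$x\in[r,r+1]$, the maximum is attained at $i=r$. So $H(x)=x^{r+1}e^{-x}/r!$ on
this interval, and this function increases there. Hence $H$ increases on
$[0,\infty)$, and $H(n)=nP_n(n)$. If $\beta$ is the mass function of
$\Bin(n,q)$, then for $0\leq i\leq n$,
\[
(1-q)\beta(i)=P_{nq}(i)\,\frac{(n-nq)P_{n-nq}(n-i)}{nP_n(n)}
\leq P_{nq}(i)\,\frac{H(n-nq)}{H(n)}\leq P_{nq}(i).
\]
Moreover $\beta(0)=(1-q)^n\leq P_{nq}(0)$. Therefore
\[
\sum_{i\geq0}\big(\beta(i)-P_{nq}(i)\big)^+\leq q\sum_{i\geq1}\beta(i)
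\leq q(1\wedge nq).\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:mix}
If $\Lambda\geq0$ is a bounded random variable with mean $\mu>0$, then
\[
\tv{\Poi(\mu)-\E\Poi(\Lambda)}\leq\frac{1-e^{-\mu}}{\mu}\Var\Lambda.
\]
\end{proposition}

\begin{proof}
Let $u=\Lambda/\mu$ and $i\geq1$. When $u>0$, the inequalities $e^y\geq1+y$ and
$u\log u\geq u-1$ give
\[
\frac{P_\Lambda(i)}{P_\mu(i)}=u\,e^{(i-1)\log u-\mu(u-1)}
\geq u+(i-1)(u-1)-\mu u(u-1).
\]
The inequality between the outer terms also holds when $u=0$. Since $\E[u]=1$,
the right side has mean $1-\mu^{-1}\Var\Lambda$. For $i=0$, Jensen's inequality
gives $\E[P_\Lambda(0)]\geq P_\mu(0)$. Therefore
\[
\sum_{i\geq0}\big(P_\mu(i)-\E[P_\Lambda(i)]\big)^+
\leq\frac{\Var\Lambda}{\mu}\sum_{i\geq1}P_\mu(i)
=\frac{1-e^{-\mu}}{\mu}\Var\Lambda.\qedhere
\]
\end{proof}

\end{document}
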